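\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{There are no fractional Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the increasing sequences which normalize the logarithm of the norm of a stationary matrix product in probability. They are the regularly varying sequences of index $0$ or $1$. No integrability or independence is assumed. We also solve the almost sure problem for all sequences which are not slowly varying. Growth like $\exp(n^\alpha)$ with $0<\alpha<1$ is therefore never exact, although it can hold up to constant factors in the exponent.
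\end{abstract}
\maketitle

\section*{\S0 Introduction}
\subsection*{Laws of large numbers for matrix products}
Let $(X,\mathcal B,m,T)$ be a probability preserving transformation and let $A:X\to\GL(d,\R)$ be measurable. Write
\[
A_n(x):=A(T^{n-1}x)\cdots A(Tx)A(x),\qquad D_n:=\log\|A_n\|.
\]
If $T$ is ergodic and $D_1^+$ is integrable, then $D_n/n$ converges a.e. to the Lyapunov exponent \cite{FK}. When the exponent is zero, or integrability fails, one may look for another normalization.

Call $a:\N\to(0,\infty)$ a \emph{normalizing sequence} if it is nondecreasing and unbounded. We ask which normalizing sequences admit, for some $d$, $T$ and $A$, the weak law
\[
\frac{D_n}{a(n)}\xrightarrow[n\to\infty]{}1\quad\text{in measure},\tag{W}
\]
and which admit the strong law
\[
\frac{D_n}{a(n)}\xrightarrow[n\to\infty]{}1\quad\text{a.e.}\tag{S}
\]

For $d=1$, $D_n$ is a Birkhoff sum and the question is classical. Chow and Robbins \cite{CR} and Aaronson \cite{A} showed that nonnegative summands with infinite mean obey no strong law. Kesten \cite{K} showed that ergodic sums which tend to $\infty$ a.e. do so at least linearly. For the weak law with independent summands see \cite{R}. In infinite measure, symmetric Birkhoff sums of positive integrable functions can be comparable to a sequence of constants, but are never asymptotic to one \cite{AKW}.

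For $d\ge2$ the sequence $D_n$ is only subadditive, and subadditivity does not exclude fractional rates. For $0<\alpha<1$ there is a bounded operator $W$ on Hilbert space with $\log\|W^n\|=n^\alpha$, and there are matrix products with $D_n\asymp n^\alpha$ uniformly on $X$ (example 5.1). For word length on groups, Erschler and Zheng \cite{EZ} obtained a law of large numbers with the sublinear normalization $n/\log n$. For diagonal matrices the problem is related to the theorem of Le Donne, Rajala and Walsberg \cite{LRW} that an infinite snowflaked metric space has no isometric copy in a finite dimensional normed space. We know of no earlier solution for general matrix products.

Our main result (theorems 2 and 3 in \S2, with the converses in theorem 4 in \S3) is as follows.
\begin{itemize}
\item A normalizing sequence admits (W) if and only if it is regularly varying of index $0$ or $1$.
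\item A normalizing sequence which is not slowly varying admits (S) if and only if $a(n)\sim nL(n)$ with $L$ slowly varying and nonincreasing.
\end{itemize}
In both statements every admissible sequence already occurs for $d\le 2$ and ergodic $T$. One case is not settled here: some slowly varying sequences admit (S) (example 5.2), and we do not know exactly which.

The obstruction is found on a single orbit. Products over overlapping time windows all factor through $\R^d$ at a common time, so a certain determinant of order $d+1$ vanishes. This is incompatible with a strictly concave growth rate (\S1).

In \S4 we make the obstruction quantitative. The oscillation of $D_n/n^\alpha$ has a lower bound depending only on $\alpha$ and $d$. Also, a power bound on the fluctuations of $D_n$ implies the same power bound on the deviation of its mean from linear growth. In \S5 we show that exact polynomial growth of $A_n$ has integer degree, and give examples.

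\section*{\S1 Preliminaries}
\subsection*{Notation}
The norm $\|\cdot\|$ is the Euclidean operator norm. Another choice would change $D_n$ by a bounded amount, which does not affect (W) or (S). We put $A_0=I$, so that for $p,q\ge0$
\[
A_{p+q}=(A_q\circ T^p)A_p,\qquad D_{p+q}\le D_p+D_q\circ T^p.
\]
For a function $f$ on $X$ we write $S_nf:=\sum_{t=0}^{n-1}f\circ T^t$.

Sequences are extended to $(0,\infty)$ by $a(t):=a(\lceil t\rceil)$. A positive sequence is \emph{regularly varying of index} $\tau$ if $a(tn)/a(n)\to t^\tau$ for every $t>0$, and \emph{slowly varying} if this holds with $\tau=0$. The convergence is then uniform for $t$ in compact subsets of $(0,\infty)$ \cite[Theorem 1.2.1]{BGT}.

\subsection*{Overlapping windows}
Given integers $n,h\ge1$ with $dh<n$, set
\[
D_{ij}(x):=D_{n+(j-i)h}(T^{ih}x)\qquad(0\le i,j\le d).
\]
This is the logarithm of the norm of the product over the time window $[ih,n+jh)$. It has the same distribution as $D_{n+(j-i)h}$. Put $\kappa:=\log((d+1)!)$.

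\begin{proposition}
Let $b,c\in\R$ and $\gamma,\e\ge0$. Suppose that at some point $x\in X$
\begin{align*}
D_{ii}(x)&\ge c-\e&&\text{for all }i,\\
D_{ij}(x)&\le c+b(j-i)-\gamma(j-i)^2+\e&&\text{for all }i\ne j.
\end{align*}
Then $\gamma\le2\e+\kappa/2$.
\end{proposition}

\begin{proof}
Cut each window at time $dh$. With
\[
B_i:=A_{(d-i)h}(T^{ih}x),\qquad C_j:=A_{n+(j-d)h}(T^{dh}x),
\]
we have $\|C_jB_i\|=e^{D_{ij}(x)}$. Choose unit vectors $v_i,w_i\in\R^d$ such that $\langle C_iB_iv_i,w_i\rangle=\|C_iB_i\|$, and let
\[
H_{ij}:=\langle B_iv_i,C_j^{\mathsf T}w_j\rangle .
\]
Then $H_{ii}=e^{D_{ii}(x)}$ and $|H_{ij}|\le e^{D_{ij}(x)}$.

The matrix $H$ has order $d+1$ and rank at most $d$, so $\det H=0$. Expanding the determinant gives
\[
\prod_iH_{ii}\le\sum_{\sigma\ne\id}\prod_i|H_{i\sigma(i)}|.
\]
Hence some permutation $\sigma\ne\id$ satisfies
\[
\sum_i\big(D_{ii}(x)-D_{i\sigma(i)}(x)\big)\le\kappa .
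\]

Only the indices moved by $\sigma$ contribute to this sum. Let $r\ge2$ be their number. Since $\sum_i(\sigma(i)-i)=0$ and $\sum_i(\sigma(i)-i)^2\ge r$, the hypotheses show that the sum is at least $r(\gamma-2\e)$. Thus $\gamma-2\e\le\kappa/r\le\kappa/2$.
\end{proof}

\subsection*{Remark}
A vanishing determinant cannot have one dominant term. In tropical algebra this is the reason why tropical rank is at most Kapranov rank; see \cite{DSS}.

\section*{\S2 No law of large numbers with a fractional index}

\begin{theorem}
If a normalizing sequence $a$ satisfies {\rm(W)}, then $a$ is regularly varying of index $0$ or $1$.
\end{theorem}

\begin{proof}
Put $\rho(n):=a(2n)/a(n)\ge1$. Since $D_{2n}\le D_n+D_n\circ T^n$ and $T$ preserves $m$, (W) implies
\begin{equation}\label{doubling}
\varlimsup_{n\to\infty}\rho(n)\le2.
\end{equation}

Let $N_k\to\infty$ be integers. The functions $t\mapsto a(tN_k)/a(N_k)$ are nondecreasing, and by \eqref{doubling} they are uniformly bounded on bounded intervals. By Helly's theorem, along a subsequence they converge to a nondecreasing right continuous function $\psi$ on $(0,\infty)$ at all of its continuity points. We call any such $\psi$ a \emph{profile}. It is upper semicontinuous.

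Approximating $t>0$ from the right by continuity points, we see that along this subsequence:
\begin{itemize}
\item[(P1)] if $n_k/N_k\to t$, then $\varlimsup a(n_k)/a(N_k)\le\psi(t)$;
\item[(P2)] there are integers $n_k$ with $n_k/N_k\to t$ and $a(n_k)/a(N_k)\to\psi(t)$.
\end{itemize}

\medskip\noindent\textbf{Lemma 1.} \emph{Every profile is convex.}

\smallskip\noindent\emph{Proof.}
Otherwise there are $0<u<w<v$ and an affine function $\ell$ with $\psi=\ell$ at $u$ and $v$, and $\psi(w)>\ell(w)$. For small $\eta>0$ the upper semicontinuous function
\[
\psi(t)-\ell(t)+\eta(t-u)(t-v)
\]
vanishes at $u$ and $v$ and is positive at $w$. So it attains its maximum over $[u,v]$ at some $t_0\in(u,v)$. For a suitable $b\in\R$ this says that
\begin{equation}\label{touch}
\psi(t)\le\psi(t_0)+b(t-t_0)-\eta(t-t_0)^2\qquad(u\le t\le v).
\end{equation}

Fix $\theta>0$ with $[t_0-d\theta,t_0+d\theta]\subset[u,v]$. Take $n_k$ from (P2) for $t=t_0$, and let $h_k:=\lfloor\theta N_k\rfloor$. For large $k$ we have $h_k\ge1$ and $dh_k<n_k$, and we form the $D_{ij}$ with $n=n_k$, $h=h_k$.

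Let $\e>0$. The lengths of these $(d+1)^2$ windows tend to $\infty$, and the values of $a$ at these lengths are $O(a(N_k))$. By (W), for every large $k$ there is a point $x$ with
\[
\big|D_{ij}(x)-a(n_k+(j-i)h_k)\big|\le\e\,a(N_k)\qquad\text{for all }i,j.
\]
By (P1), (P2) and \eqref{touch}, for large $k$,
\begin{align*}
D_{ii}(x)&\ge a(N_k)\big(\psi(t_0)-2\e\big),\\
D_{ij}(x)&\le a(N_k)\big(\psi(t_0)+b\theta(j-i)-\eta\theta^2(j-i)^2+2\e\big).
\end{align*}
Proposition 1 gives $\eta\theta^2\le4\e+\kappa/(2a(N_k))$. Letting $k\to\infty$ and then $\e\to0$ yields a contradiction. This proves lemma 1.

\medskip
In particular, profiles are continuous. So the convergence to a profile is locally uniform, and $\psi(1)=1$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $g(r):=3-2/r$. Then}
\[
\varliminf_{n\to\infty}\big(\rho(2n)-g(\rho(n))\big)\ge0 .
\]

\noindent\emph{Proof.}
Along a sequence $N_k$ defining a profile $\psi$ we have $\rho(N_k)\to\psi(2)$ and $\rho(2N_k)\to\psi(4)/\psi(2)$. By convexity,
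\[
\psi(4)\ge\psi(2)+2\big(\psi(2)-\psi(1)\big)=3\psi(2)-2,
\]
that is, $\psi(4)/\psi(2)\ge g(\psi(2))$. Every sequence tending to $\infty$ has a subsequence defining a profile, so lemma 2 follows.

\medskip\noindent\emph{Proof of the theorem.}
If $\rho(n)\to1$ then $a$, being monotone, is slowly varying.

Otherwise there is $\delta\in(0,1)$ such that $\rho(n)\ge1+\delta$ for infinitely many $n$. The function $g$ is increasing and $g(1+\delta)>1+\delta$. By lemma 2, for all large $n$,
\[
\rho(n)\ge1+\delta\ \Longrightarrow\ \rho(2n)\ge1+\delta.
\]
Hence there is $n_0$ such that $N_k:=2^kn_0$ satisfies $\rho(N_k)\ge1+\delta$ for all $k$.

Let $r:=\varliminf\rho(N_k)$. By \eqref{doubling}, $r\in[1+\delta,2]$. Lemma 2 gives $r\ge g(r)$, which is the inequality $(r-1)(r-2)\ge0$. So $r=2$, and by \eqref{doubling} again $\rho(N_k)\to2$.

Any profile defined by a subsequence of $(N_k)$ therefore satisfies $\psi(2^j)=2^j$ for all $j\in\Z$. Since it is convex, $\psi(t)=t$ for all $t$. Thus $a(tN_k)/a(N_k)\to t$ locally uniformly. Every large $n$ is of the form $tN_k$ with $1\le t<2$, so $a$ is regularly varying of index $1$.
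\end{proof}

The strong law imposes one more condition.

\begin{theorem}
Suppose that a normalizing sequence $a$ satisfies {\rm(S)} and is not slowly varying. Then $a(n)\sim nL^*(n)$, where $L^*$ is slowly varying and nonincreasing. In particular $a(n)/n$ has a finite limit.
\end{theorem}

\begin{proof}
By theorem 2, $L(n):=a(n)/n$ is slowly varying. It suffices to show that $L^*(n):=\sup_{N\ge n}L(N)$ is finite and asymptotic to $L(n)$.

Fix $0<\e<1/8$. By Egorov's theorem there are $E\in\mathcal B$ with $m(E)>1-\e^2$, and $n_0$, such that
\[
|D_k(x)-a(k)|\le\e\,a(k)\qquad(x\in E,\ k\ge n_0).
\]
Increase $n_0$ so that $L(k)\le(1+\e)L(n)$ whenever $n_0\le n\le k\le4n$.

Let $n_0\le n\le N'$, and let $N$ maximize $L$ over the integers in $[n,N']$. By Markov's inequality, the points $x$ for which $T^tx\notin E$ for more than $\e N$ of the times $0\le t<N$ form a set of measure at most $\e$. Choose $x\in E$ outside this set.

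We cut $[0,N)$ into blocks $[t_i,t_{i+1})$. Put $t_0=0$. Given $t_i$, let $t_{i+1}$ be the least $t\in[t_i+n,N-n]$ with $T^tx\in E$. If there is none, put $t_{i+1}=N$ and stop.

Each block starts at a visit to $E$ and has length $\ell_i\in[n,N]$. It contains at least $\ell_i-2n$ times at which the orbit is outside $E$. So the blocks with $\ell_i>4n$ have total length at most $2\e N$. For these blocks $a(\ell_i)\le\ell_iL(N)$, by the choice of $N$. For the others, $a(\ell_i)\le(1+\e)\ell_iL(n)$. By subadditivity,
\begin{align*}
(1-\e)NL(N)&\le D_N(x)\le(1+\e)\sum_ia(\ell_i)\\
&\le(1+\e)^2NL(n)+2\e(1+\e)NL(N).
\end{align*}
Since $N'$ was arbitrary,
\[
L(n)\le L^*(n)\le\frac{(1+\e)^2}{1-3\e-2\e^2}\,L(n)\qquad(n\ge n_0),
\]
and the theorem follows.
\end{proof}

\subsection*{Remark}
Theorem 2 applies to the derivative of a measure preserving diffeomorphism, written in a measurable orthonormal frame, and to the transfer matrices of an ergodic Schr\"odinger operator at any fixed energy. In neither case can $\log\|A_n\|/n^\alpha$ converge in measure to a positive constant when $0<\alpha<1$.

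\section*{\S3 Every remaining sequence occurs}

\begin{theorem}
Let $a$ be a normalizing sequence. In each of the following cases the stated law holds for some $A$ over an ergodic transformation.
\begin{itemize}
\item[(i)] If $a$ is regularly varying of index $1$: {\rm(W)} with $d=1$.
\item[(ii)] If $a(n)\sim nL(n)$ with $L$ slowly varying and nonincreasing: {\rm(S)} with $d=2$, and the convergence is uniform off a null set.
\item[(iii)] If $a$ is slowly varying: {\rm(W)} with $d=2$ and $\det A=1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Write $a(n)\sim nL(n)$ with $L$ slowly varying. Let $X=\Z_2$ be the dyadic integers with Haar measure, and let $Tx=x+1$. We discard the countable invariant set $\Z\cup(\Z+\frac13)$. Put
\[
\delta_k:=L(2^k)-L(2^{k-1}),\qquad f:=L(1)+\sum_{k\ge1}2^k\delta_k1_{2^k\Z_2}.
\]
The sum is finite at every nonzero point of $\Z_2$.

Let $\nu_k(n,x)$ count the integers $0\le t<n$ with $x+t\in2^k\Z_2$. Then $|2^k\nu_k-n|\le2^k$. For any $r\ge1$, with $R_r:=\sum_{k>r}2^k\delta_k\nu_k$, it follows that
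\[
\big|S_nf-nL(2^r)-R_r\big|\le\sum_{k\le r}2^k|\delta_k|.
\]
The right side is $o(2^rL(2^r))$ as $r\to\infty$, because $\delta_k=o(L(2^k))$ and consecutive terms of the sequence $2^kL(2^k)$ have ratio tending to $2$.

Let $K=K(n)$ be the least integer with $2^K\ge4n$. For fixed $j\ge0$ we obtain, uniformly in $x$,
\begin{equation}\label{odometer}
S_nf(x)=(1+o(1))\,a(n)+R_{K+j}(n,x).
\end{equation}
Now $R_{K+j}(n,x)=0$ unless $\{x,\dots,x+n-1\}$ meets $2^{K+j}\Z_2$, and this has probability at most $2^{-j}$. As $j$ is arbitrary, $A:=e^f$ satisfies (W).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We combine two sums which cannot both be exceptional at the same time. The forward and backward Birkhoff sums play a similar role in \cite[\S4]{AKW}.

Use the preceding construction with the given nonincreasing $L$, and put
\[
A(x):=\operatorname{diag}\big(e^{f(x)},\,e^{f(x-1/3)}\big).
\]
Then $D_n(x)=\max\{S_nf(x),S_nf(x-\frac13)\}$. Since $\delta_k\le0$ we have $R_K\le0$. By \eqref{odometer} with $j=0$, it is enough to show that at least one of $R_K(n,x)$ and $R_K(n,x-\frac13)$ vanishes.

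If neither does, there are $0\le t,t'<n$ with
\[
x+t\equiv x-\tfrac13+t'\equiv0\pmod{2^K}.
\]
Then $2^K$ divides the integer $3(t'-t)-1$. But this integer is nonzero and has modulus less than $4n\le2^K$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Put $N_1:=1$ and
\[
N_{k+1}:=\min\{n\ge2N_k:\ a(n)\ge a(N_k)+1\}.
\]
Either $N_{k+1}=2N_k$, or $a(N_{k+1}-1)<a(N_k)+1$. Since $a$ is slowly varying and unbounded, $a(N_{k+1})/a(N_k)\to1$.

Let $(U_k(t))_{t\in\Z}$, $k\ge1$, be independent stationary Markov chains, each uniformly distributed on $[0,1]$. At each step the $k$-th chain is redrawn from the uniform distribution with probability $1/N_k$, and otherwise stays where it is. The shift $T$ on the joint path space is mixing. Define
\[
f:=\sum_{k\ge1}e^{a(N_k)}\big(U_k(1)-U_k(0)\big),\qquad
A:=\begin{pmatrix}1&f\\0&1\end{pmatrix}.
\]
Almost surely only finitely many terms are nonzero, as $\sum1/N_k<\infty$. We have $|S_nf|\le\|A_n\|\le1+|S_nf|$, and
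\[
S_nf=\sum_{k\ge1}e^{a(N_k)}\big(U_k(n)-U_k(0)\big).
\]

Fix $J\ge1$. The probability that some chain with $N_k>Jn$ is redrawn during the first $n$ steps is at most $n\sum_{N_k>Jn}1/N_k\le2/J$. Outside this event,
\[
|S_nf|\le\sum_{N_k\le Jn}e^{a(N_k)}\le2e^{a(Jn)}.
\]

For the lower bound, let $n\ge J$ and choose $k$ with $N_k\le n/J<N_{k+1}$. Then $a(N_k)\sim a(n)$ as $n\to\infty$. The $k$-th chain is redrawn during the first $n$ steps with probability at least $1-e^{-J}$. Given this event, $U_k(n)$ is uniform and independent of $U_k(0)$ and of the other chains. Therefore
\[
m\big(|S_nf|\le e^{a(N_k)}/J\big)\le2/J+e^{-J}.
\]
Since $a(Jn)\sim a(n)\to\infty$ and $J$ is arbitrary, (W) follows.
\end{proof}

\subsection*{Remark}
Dimension two is the least possible in (ii) when $L(n)\to0$, by Kesten's theorem \cite{K}. It is also the least possible in (iii), since for $d=1$ additivity and (W) force $a(2n)\sim2a(n)$.

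\section*{\S4 Quantitative estimates}
Throughout this section $0<\alpha<1$. Taylor's formula gives
\begin{equation}\label{taylor}
t^\alpha\le1+\alpha(t-1)-\tfrac18\alpha(1-\alpha)(t-1)^2\qquad(0<t\le2).
\end{equation}

\begin{theorem}
{\rm(i)} Let $0\le\beta_-\le\beta_+<\infty$, and suppose that for every $\e>0$
\[
m\big(\beta_--\e\le D_n/n^\alpha\le\beta_++\e\big)\xrightarrow[n\to\infty]{}1.
\]
Then
\[
\beta_+-\beta_-\ \ge\ \frac{\alpha(1-\alpha)}{8(d+1)^2}\,\beta_+ .
\]

{\rm(ii)} Suppose that each $D_n$ is integrable, with mean $u_n$, and that $\lambda:=\lim u_n/n>-\infty$. If
\[
\int_X|D_n-u_n|\,dm\le Kn^\alpha\qquad\text{for all }n\ge1,
\]
then $0\le u_n-\lambda n\le Mn^\alpha$ for all $n\ge1$, where
\[
M:=\max\Big\{d(u_1-\lambda),\ \frac{128(d+1)^4(K+1)}{\alpha(1-\alpha)}\Big\}.
\]
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Fix $\e>0$ and take $n=(d+1)h$ with $h$ large. There is a point $x$ at which the assumed bounds hold for all $(d+1)^2$ windows. By \eqref{taylor}, at this point
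\begin{align*}
D_{ii}&\ge(\beta_--\e)n^\alpha,\\
D_{ij}&\le(\beta_++\e)n^\alpha\Big(1+\frac{\alpha(j-i)}{d+1}-\frac{\alpha(1-\alpha)(j-i)^2}{8(d+1)^2}\Big).
\end{align*}
Apply proposition 1 with $c=\frac12(\beta_++\beta_-)n^\alpha$ and with error term $\frac12(\beta_+-\beta_-+2\e)n^\alpha$. This gives
\[
(\beta_++\e)\frac{\alpha(1-\alpha)}{8(d+1)^2}\le\beta_+-\beta_-+2\e+\frac{\kappa}{2n^\alpha}.
\]
Let $h\to\infty$ and then $\e\to0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The sequence $w_k:=u_k-\lambda k$ is subadditive and $o(k)$, hence nonnegative. Suppose that $w_k>Mk^\alpha$ for some $k$. Then for small $\delta>0$ the sequence
\[
w_k-Mk^\alpha-\delta k\qquad(k\ge1)
\]
attains a positive maximum, say at $k=n$. We have $n\ge d+1$, because $w_k\le dw_1\le M$ for $k\le d$.

Let $h:=\lfloor n/(d+1)\rfloor$, so that $dh<n$ and $h\ge n/(2(d+1))$. By maximality and \eqref{taylor}, there is $b\in\R$ such that for $|j|\le d$,
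\[
u_{n+jh}\le u_n+bj-\gamma j^2,\qquad\text{where }\gamma:=\frac{M\alpha(1-\alpha)}{32(d+1)^2}\,n^\alpha.
\]

All the windows have length less than $2n$, so
\[
\int_X\max_{i,j}\big|D_{ij}-u_{n+(j-i)h}\big|\,dm\le2(d+1)^2Kn^\alpha=:\e .
\]
At some point the integrand is at most $\e$. Proposition 1 with $c=u_n$, together with $\kappa\le(d+1)^2$, gives
\[
\gamma\le(d+1)^2\big(4K+\tfrac12\big)n^\alpha .
\]
This contradicts the choice of $M$.
\end{proof}

\subsection*{Remarks}
1. If $T$ is ergodic, the lower and upper limits of $D_n/n^\alpha$ are invariant, hence a.e. constant. When both lie in $(0,\infty)$, part (i) bounds their ratio away from $1$ in terms of $\alpha$ and $d$ alone.

2. Rates of convergence of $u_n/n$ are usually derived from the avalanche principle of Goldstein and Schlag \cite{GS}; see also \cite{DK}. That method can give sharper rates, but it uses large deviation estimates and a gap between singular values. Part (ii) uses neither.

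\section*{\S5 Polynomial growth and examples}
When $D_n$ grows logarithmically, it is natural to normalize $A_n$ itself. Fr\k{a}czek \cite{F1,F2} studied the convergence of $n^{-\tau}A_n$ for derivatives of diffeomorphisms. In the cases he classified, in dimensions two and three, $\tau$ is an integer. This is so for every cocycle in every dimension.

\begin{theorem}
Let $b(n)>0$ be regularly varying of index $\tau\in\R$. Suppose that $A_n/b(n)$ converges in measure to a matrix valued function $G$ which is not a.e. zero. Then $\tau\in\{0,1,\dots,d-1\}$.
\end{theorem}

\begin{proof}
Suppose not. Let $V$ be the linear span of the functions $t\mapsto(t-s)^\tau$ on $(2,3)$, where $0<s<1$. If $\dim V\le d$, then $V$ is closed under pointwise limits and so contains the derivatives in $s$ of orders $0,\dots,d$. These are nonzero multiples of the linearly independent functions $(t-s)^{\tau-k}$, $0\le k\le d$, which is impossible. So $\dim V\ge d+1$.

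Consequently there are points $s_0,\dots,s_d\in(0,1)$ and $t_0,\dots,t_d\in(2,3)$, and numbers $\theta,\delta>0$ with $s_i+\theta<1$, such that
\begin{equation}\label{minor}
\big|\det\big((t_j-s_i')^\tau\big)_{i,j}\big|\ge\delta\qquad\text{whenever }s_i\le s_i'\le s_i+\theta .
\end{equation}

Choose standard basis vectors $v,w$ and $\eta>0$ so that, with $g:=\langle Gv,w\rangle$, the set $E:=\{\eta\le|g|\le1/\eta\}$ has positive measure. By the mean ergodic theorem, the average of $1_E\circ T^p$ over the integers $p\in[s_in,(s_i+\theta)n]$ converges in $L^2$ to the conditional expectation $\varphi$ of $1_E$ on the invariant sets. The product of these $d+1$ averages has integral tending to $\int\varphi^{d+1}dm\ge m(E)^{d+1}$. So for large $n$ there are integers $p_i\in[s_in,(s_i+\theta)n]$ with
\[
m\Big(\bigcap_{i=0}^dT^{-p_i}E\Big)\ge\tfrac12m(E)^{d+1}.
\]

Put $q_j:=\lfloor t_jn\rfloor$. By convergence in measure and regular variation, we can choose a point $x=x(n)$ in this intersection so that, as $n\to\infty$,
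\[
H_{ij}:=\frac{\langle A_{q_j-p_i}(T^{p_i}x)v,w\rangle}{b(n)}
=g(T^{p_i}x)\Big(\big(t_j-\tfrac{p_i}n\big)^\tau+o(1)\Big).
\]
By \eqref{minor}, $\det H\ne0$ for large $n$. On the other hand,
\[
A_{q_j-p_i}(T^{p_i}x)=A_{q_j-n}(T^nx)\,A_{n-p_i}(T^{p_i}x),
\]
so $H$ has rank at most $d$. This is a contradiction.
\end{proof}

Constant unipotent matrices realize each of the degrees $0,\dots,d-1$.

\subsection*{Example 5.1}
Fix $0<\alpha<1$. The bilateral shift $W$ on $\ell^2(\Z)$ with weights $\exp((k+1)^\alpha-k^\alpha)$ for $k\ge0$, and $1$ for $k<0$, satisfies $\log\|W^n\|=n^\alpha$. So theorem 2 fails in infinite dimensions.

In finite dimensions one can still have $D_n\asymp n^\alpha$, that is, $D_n/n^\alpha$ bounded away from $0$ and $\infty$. The construction is a stationary version of Assouad's embedding \cite{As}. On $X=\Z_2$ with $Tx=x+1$, let
\[
e_k(x):=\exp\big(2\pi i\,(x\bmod2^k)/2^k\big).
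\]
For a large integer $M$ and $0\le j<M$, put
\[
f_j:=\sum_{k\ge1,\ k\equiv j\ (M)}2^{k\alpha}(e_k\circ T-e_k).
\]
The series converges uniformly. The $k$-th term of $S_nf_j$ has modulus
\[
2^{k\alpha}\big|e^{2\pi in/2^k}-1\big|\le2^{k\alpha}\min\{2,\,2\pi n2^{-k}\},
\]
so $|S_nf_j|\le Cn^\alpha$ with $C$ depending only on $\alpha$.

Given $n$, choose $k$ with $2^{k-2}<n\le2^{k-1}$, and take $j\equiv k\pmod M$. The $k$-th term of $S_nf_j$ has modulus at least $\sqrt2\cdot2^{k\alpha}$. The moduli of the remaining terms sum to at most
\[
2^{k\alpha}\sum_{l\ge1}\big(2\cdot2^{-lM\alpha}+\pi2^{-lM(1-\alpha)}\big),
\]
which is less than $(\sqrt2-1)2^{k\alpha}$ if $M$ is large in terms of $\alpha$. Thus $|S_nf_j|\ge n^\alpha$.

Let $A$ be the diagonal matrix of order $4M$ with entries $e^{\pm\operatorname{Re}f_j}$ and $e^{\pm\operatorname{Im}f_j}$. It is continuous, has determinant $1$, and
\[
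n^\alpha/\sqrt2\le D_n(x)\le Cn^\alpha\qquad\text{for all }x\text{ and }n\ge1.
\]

\subsection*{Example 5.2}
Let $a$ be a normalizing sequence with $a(n)/\log n\to\infty$ and $a(n\log^3n)\sim a(n)$. For instance, $(\log n)^2$ and $e^{\sqrt{\log n}}$ have these properties. We show that $a$ admits (S).

Let $\xi_0,\xi_1,\dots$ be independent and $\N$-valued, with $m(\xi_t\ge k)=1/k$. Let $T$ be the shift and
\[
A:=\begin{pmatrix}1&e^{a(\xi_0)}\\0&1\end{pmatrix}.
\]
With $M_n:=\max_{t<n}\xi_t$ we have $a(M_n)\le D_n\le a(M_n)+\log(n+1)$. By the Borel--Cantelli lemma, almost surely
\[
n/\log^2n\le M_n\le n\log^2n\qquad\text{for all large }n.
\]
The assumptions on $a$ now give $D_n\sim a(M_n)\sim a(n)$ a.e.

\subsection*{Question}
By theorem 4(iii), every slowly varying normalizing sequence admits (W). Does every such sequence admit (S) in some finite dimension?

\end{document}
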